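\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]

\begin{document}

\begin{center}\large\bf SHORTEST DECOMPOSITIONS OF WEIGHTS AND\\
PROJECTIVE NORMALITY OF COMPLETE\\ SYMMETRIC VARIETIES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ruzzi showed that the surjectivity of the product of sections of two ample spherical line bundles on a complete
symmetric variety can be tested on the associated complete toric variety, and even on the associated open toric
variety. We give a short proof, which comes down to one inequality and to choosing, among the decompositions
$\nu=p+q$ of a dominant weight, one for which $|p|^{2}+|q|^{2}$ is least.
\end{abstract}

A smooth complete symmetric variety $Y$, lying over the wonderful variety $X$ of De Concini and Procesi, contains a
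complete toric variety $Z^{c}$, which in turn contains an open toric variety $Z$ proper over an affine space. Two
line bundles $L_{h}$, $L_{k}$ on $Y$ give a product of sections
\[M_{h,k}:H^{0}(Y,L_{h})\otimes H^{0}(Y,L_{k})\longrightarrow H^{0}(Y,L_{h+k}),\]
and their restrictions to $Z^{c}$ and to $Z$ give products $m^{c}_{h,k}$ and $m_{h,k}$. Our subject is the following
result of Ruzzi \cite{R}.

\begin{thm}\label{main}
For ample spherical line bundles $L_{h}$ and $L_{k}$ on $Y$, the surjectivity of any one of $m_{h,k}$,
$m^{c}_{h,k}$, $M_{h,k}$ implies that of the other two.
\end{thm}

The comparison of $m_{h,k}$ with $m^{c}_{h,k}$ is the main theorem of \cite{R} (Theorem 4.1 there). Its original
proof writes the polyhedron of $L_{h}|Z$ as a Minkowski sum, cuts it with the Weyl walls, studies the vertices of
the cuts to fit a slab around each of them, and then runs two iterations on lattice points. We replace all the
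polyhedral geometry by one inequality (Lemma~\ref{raise}), and we put both summands of a weight in place by a single
extremal choice (Lemma~\ref{short}). This proof is contained in Sections 2 and 3. Apart from the standard
description of the line bundles, it needs only elementary facts on root systems and toric varieties.

The comparison of $m^{c}_{h,k}$ with $M_{h,k}$ is deduced in \cite[Theorem 3.1]{R} from the theorem of Chiriv\`{\i}
and Maffei \cite{CM II}, according to which $M_{h,k}$ is onto for globally generated line bundles on $X$. That theorem
rests on an induction over orbit closures and on a classification of ``low triples'' of weights, done partly case by
case. We do not need it: in Section 4 the same extremal choice gives the comparison directly, with no positivity
assumption, and the spherical case of their theorem comes out as a by-product.

Several ingredients have earlier sources. The statement of Lemma~\ref{raise} is implicit in the proof of
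\cite[Proposition 4.2]{R}, where projections to a wall also occur. The way we pass from $Z^{c}$ to $Z$, once that
lemma is known, and the move $(p,q)\mapsto(p+\alpha,q-\alpha)$ are taken from \cite{R}. Gashi and Schedler \cite{GS}
use the same move, and a property of root strings like that of Definition~\ref{sat}, on the toric variety of the Weyl
chambers. Minimizing a sum of squares is a familiar device in exchange arguments. Lemma~\ref{prod} combines two
ideas of \cite{CM II}, the passage to a Levi subgroup (see also \cite{BGM}) and the pairing of two dual spherical
modules. The weights $\lambda+w\mu$ in it are of Parthasarathy--Ranga Rao--Varadarajan type (compare \cite{CM I}),
but no theorem about such weights is used.

\section{Introduction}

We fix the notation, which is mostly that of \cite{R}, and recall the standard facts of \cite{CSV I}, \cite{CSV II}
and \cite{B} that translate the problem into one about weights.

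Let $\theta$ be an involution of a simply connected semisimple complex group $G$, and put $K=G^{\theta}$,
$H=N_{G}(K)$. Take a torus $T^{1}$, of maximal dimension $l$, on which $\theta$ is the inversion, and a maximal torus
$T\supset T^{1}$. Choose the positive roots so that $\theta$ either fixes each of them or makes it negative. The
non-zero vectors $\beta-\theta(\beta)$, with $\beta$ a root, form the restricted root system, which may be
non-reduced. We write $\Gamma^{s}$ for its basis, $W^{1}$ for its Weyl group, $M$ for its root lattice, $M^{+}$ for
the monoid generated by $\Gamma^{s}$, and $N$ for the dual of $M$. We fix a $W^{1}$-invariant Euclidean norm on
$M_{\mathbf{R}}$. The coroots $\alpha^{\vee}$ are viewed in $N_{\mathbf{R}}$, and
$s_{\alpha}p=p-\langle p,\alpha^{\vee}\rangle\alpha$.

A dominant weight $\lambda$ is spherical if the simple module $V_{\lambda}$ has a non-zero $K$-fixed vector. The
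spherical weights are the dominant elements of the weight lattice $\Omega$ of the restricted root system (see
\cite[Section 2]{CM I}). In particular $\langle p,\alpha^{\vee}\rangle\in\mathbf{Z}$ for $p\in\Omega$ and
$\alpha\in\Gamma^{s}$, and every coset of $M$ in $\Omega$ is $W^{1}$-stable.

Let $Y$ be a smooth complete embedding of $G/H$ over the wonderful one $X$, with base point $x_{0}$. Then $Z^{c}$ is
the closure of $T^{1}x_{0}$. The fan $\Delta$ of $Z$ has support
\[|\Delta|=\{v\in N_{\mathbf{R}}:\ \alpha(v)\leq0\ \mbox{ for all }\alpha\in\Gamma^{s}\},\]
and the fan $\Delta^{c}$ of $Z^{c}$ consists of the $W^{1}$-translates of the cones of $\Delta$. A line bundle $L_{h}$
on $Y$ is determined by weights $h|\sigma$, indexed by the set $\Delta(l)$ of maximal cones: $T$ acts by $-h|\sigma$
on the fibre over the fixed point of $Z$ attached to $\sigma$. One calls $L_{h}$ almost spherical if all the
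$h|\sigma$ are in $\Omega$, and spherical if they are also dominant. {\em All our line bundles are almost spherical.}
The $h|\sigma$ then lie in one coset $M_{h}$ of $M$ and glue to a piecewise linear function $h$ on $|\Delta|$. This is
the support function of $L_{h}|Z$, and its $W^{1}$-invariant extension $h^{c}$ is that of $L_{h}|Z^{c}$. Put
\begin{align*}
\Pi(Z,h)&=\{p\in M_{h}:\ p\geq h\mbox{ on }|\Delta|\},\\
\Pi(Z^{c},h)&=\{p\in M_{h}:\ p\geq h^{c}\mbox{ on }N_{\mathbf{R}}\}=\{p:\ W^{1}p\subset\Pi(Z,h)\},\\
\Pi(Y,h)&=\{p\in\Pi(Z,h):\ p\mbox{ is dominant}\}.
\end{align*}
The simple roots are non-positive on $|\Delta|$, and $W^{1}\lambda\subset\lambda-M^{+}$ for dominant
$\lambda\in\Omega$. Therefore
\begin{equation}\label{basic}
\Pi(Z,h)-M^{+}\subset\Pi(Z,h),\qquad \Pi(Z^{c},h)=W^{1}\cdot\Pi(Y,h).
\end{equation}
As on any toric variety, the sections of $L_{h}$ over $Z$ (over $Z^{c}$) have a basis of $T^{1}$-eigenvectors
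$\chi^{p}$, of weight $-p$, with $p$ in $\Pi(Z,h)$ (in $\Pi(Z^{c},h)$), and $\chi^{p}\chi^{q}=\chi^{p+q}$. Taking the
$W^{1}$-symmetry into account, we get
\begin{align}
m_{h,k}\mbox{ is onto}&\iff\Pi(Z,h+k)\subset\Pi(Z,h)+\Pi(Z,k),\label{open}\\
m^{c}_{h,k}\mbox{ is onto}&\iff\Pi(Y,h+k)\subset\Pi(Z^{c},h)+\Pi(Z^{c},k).\label{complete}
\end{align}

\section{Ample line bundles and shortest decompositions}

\begin{deff}\label{sat}
A set $A\subset\Omega$ is simply saturated if, for all $p\in A$ and $\alpha\in\Gamma^{s}$, it contains $p+\alpha$
when $\langle p,\alpha^{\vee}\rangle<0$ and contains $p-\alpha$ when $\langle p,\alpha^{\vee}\rangle>0$.
\end{deff}

Let $L_{h}$ be ample and let $\lambda=h|\sigma$ with $\sigma\in\Delta(l)$. By the toric criterion of ampleness
\cite[3.4]{F}, applied to $Z^{c}$, we have $\lambda\geq h^{c}$, with equality only on $\sigma$. For $v$ in the
interior of $\sigma$ this gives $\lambda(s_{\alpha}v)>h^{c}(s_{\alpha}v)=\lambda(v)$, that is,
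$-\alpha(v)\langle\lambda,\alpha^{\vee}\rangle>0$. Hence
\begin{equation}\label{ample}
h|\sigma\geq h\mbox{ on }|\Delta|,\qquad\langle h|\sigma,\alpha^{\vee}\rangle\geq1
\qquad(\sigma\in\Delta(l),\ \alpha\in\Gamma^{s}).
\end{equation}

\begin{lem}\label{raise}
If $L_{h}$ is ample, then $\Pi(Z,h)$ is simply saturated.
\end{lem}

{\em Proof.} By (\ref{basic}) a simple root can always be subtracted. Let $p\in\Pi(Z,h)$ with
$\langle p,\alpha^{\vee}\rangle\leq-1$, and let $v\in|\Delta|$. Put $t=-\alpha(v)/2\geq0$ and $v'=v+t\alpha^{\vee}$.
Then $\alpha(v')=0$, and $\beta(v')\leq\beta(v)\leq0$ for the other $\beta\in\Gamma^{s}$. So $v'$ lies in some
$\sigma\in\Delta(l)$. With $\lambda=h|\sigma$, (\ref{ample}) gives
\begin{align*}
(p+\alpha)(v)-h(v)&\geq(p+\alpha-\lambda)(v'-t\alpha^{\vee})\\
&=\big(p(v')-h(v')\big)+t\big(\langle\lambda,\alpha^{\vee}\rangle-\langle p,\alpha^{\vee}\rangle-2\big)\geq0.
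\end{align*}
Thus $p+\alpha\in\Pi(Z,h)$. $\square$

\begin{lem}\label{short}
Let $A,B\subset\Omega$ be simply saturated. Every dominant $\nu\in A+B$ can be written as $\nu=\lambda+w\mu$, where
$\lambda\in A$ and $\mu\in B$ are dominant and $w\in W^{1}$ fixes $\nu$.
\end{lem}

{\em Proof.} Among the pairs $(p,q)\in A\times B$ with $p+q=\nu$, consider those for which $|p|^{2}+|q|^{2}$ is least.
They form a finite non-empty set $D$, since $\Omega$ is a lattice. Suppose that $(p,q)\in D$ and
$\langle p,\alpha^{\vee}\rangle\leq-1$ for some $\alpha\in\Gamma^{s}$. As $\nu$ is dominant,
$\langle q,\alpha^{\vee}\rangle\geq1$. So $(p+\alpha,q-\alpha)\in A\times B$, and
\begin{align*}
|p+\alpha|^{2}-|p|^{2}&=|\alpha|^{2}\big(1+\langle p,\alpha^{\vee}\rangle\big)\leq0,\\
|q-\alpha|^{2}-|q|^{2}&=|\alpha|^{2}\big(1-\langle q,\alpha^{\vee}\rangle\big)\leq0.
\end{align*}
By minimality both differences vanish. Hence the new pair is in $D$ and equals $(s_{\alpha}p,s_{\alpha}q)$; in
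particular $s_{\alpha}\nu=\nu$.

This step adds a simple root to $p$, so it can be repeated only finitely often. Thus every pair of $D$ is carried, by
an element of $W^{1}$ fixing $\nu$, to a pair of $D$ with dominant first entry. By symmetry the same holds for the
second entry. Take $(\lambda,q)\in D$ with $\lambda$ dominant, and then $w$ fixing $\nu$ such that $\mu=w^{-1}q$ is a
dominant element of $B$. $\square$

\section{The reduction from $Z^{c}$ to the open toric variety}

\begin{thm}[Theorem 4.1 in \cite{R}]\label{thm open}
If $L_{h}$ and $L_{k}$ are ample and spherical, the surjectivity of $m_{h,k}$ is equivalent to that of $m^{c}_{h,k}$.
\end{thm}

{\em Proof.} Assume that $m_{h,k}$ is onto and let $\nu\in\Pi(Y,h+k)$. By (\ref{open}) and Lemma~\ref{raise} we may
apply Lemma~\ref{short} to $\Pi(Z,h)$ and $\Pi(Z,k)$. It gives $\nu=\lambda+w\mu$ with $\lambda\in\Pi(Y,h)$ and
$\mu\in\Pi(Y,k)$. By (\ref{basic}) we have $\lambda\in\Pi(Z^{c},h)$ and $w\mu\in\Pi(Z^{c},k)$, so $m^{c}_{h,k}$ is
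onto by (\ref{complete}).

Assume that $m^{c}_{h,k}$ is onto and let $\nu\in\Pi(Z,h+k)$. As long as the weight is not dominant,
Lemma~\ref{raise} lets us add a simple root to it without leaving $\Pi(Z,h+k)$. This must stop: if
$v_{0}\in|\Delta|$ is the vector on which all simple roots equal $-1$, each step lowers the value at $v_{0}$ by one,
and that value stays at least $(h+k)(v_{0})$. So $\nu+\gamma\in\Pi(Y,h+k)$ for some $\gamma\in M^{+}$. By
(\ref{complete}), $\nu+\gamma=p+q$ with $p\in\Pi(Z^{c},h)$ and $q\in\Pi(Z^{c},k)$. Then $\nu=(p-\gamma)+q$ lies in
$\Pi(Z,h)+\Pi(Z,k)$ by (\ref{basic}), so $m_{h,k}$ is onto. $\square$

\medskip
{\em Remark.} Ampleness entered only through (\ref{ample}), which is preserved by sums. So the proof also covers the
case of convex $h$ and $k$ with regular weights $h|\sigma$ and $k|\sigma$, noted in \cite{R} after Theorem 4.1.

\section{The reduction from $Y$ to the complete toric variety}

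Let $B^{-}\supset T$ be the Borel subgroup of the negative roots. We need three more standard facts.

\begin{enumerate}
\item[(a)] $\mathbf{C}[G/K]$ is the direct sum of simple modules $E_{\lambda}\simeq V_{\lambda}^{*}$, of lowest weight
$-\lambda$, one for each spherical $\lambda$. Moreover
$H^{0}(Y,L_{h})\simeq\bigoplus_{\lambda\in\Pi(Y,h)}E_{\lambda}$ by \cite[Theorem 3.4]{B}. Pulling sections back to
$G/K$ realizes these isomorphisms compatibly with products, because $K$ acts trivially on the fibre of $L_{h}$ at
$x_{0}$. Indeed, up to boundary divisors, $L_{h}$ is a product of integral powers of the pull-backs of
$\mathcal{O}(1)$ by the maps $Y\rightarrow\mathbf{P}(V_{\lambda})$ which send $x_{0}$ to the line of $K$-fixed vectors.

\item[(b)] Every element of $W^{1}$ is the restriction of an element of the Weyl group of $G$
\cite[Proposition 1.9]{CM I}.

\item[(c)] If $G'\supset T$ is a $\theta$-stable Levi subgroup, possibly $G$, and $K'$ is the identity component of
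$G'\cap K$, then $K'$ is reductive and $(B^{-}\cap G')K'$ is dense in $G'$. The density can be read on the Lie
algebra: a positive root vector $x$ is either fixed by $\theta$, or equals $(x+\theta x)-\theta x$ with $\theta x$ a
negative root vector \cite[Section 1]{CSV I}.
\end{enumerate}

\begin{lem}\label{prod}
Let $\lambda,\mu,\nu$ be spherical weights with $\nu=\lambda+w\mu$, where $w\in W^{1}$ fixes $\nu$. Then $E_{\nu}$ is
contained in the span $E_{\lambda}E_{\mu}$ of the products of elements of $E_{\lambda}$ and $E_{\mu}$.
\end{lem}

{\em Proof.} Let $G'\supset T$ be the Levi subgroup whose roots are those orthogonal to $\nu$, and let $U$ be the
unipotent radical of the parabolic subgroup $G'B^{-}$. Then $\nu$ is a character of $G'$. Since $\theta(\nu)=-\nu$,
the group $G'$ is $\theta$-stable and $\nu$ takes only the values $\pm1$ on $G'\cap K$, so it is trivial on $K'$.

The spaces of $U$-invariants $E=E_{\lambda}^{U}$ and $F=E_{\mu}^{U}$ are simple $G'$-modules, of lowest weights
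$-\lambda$ and $-\mu$. By (b), $w$ is induced by an element of the stabilizer of $\nu$ in the Weyl group of $G$, and
this stabilizer is the Weyl group of $G'$. The highest weight $\lambda-\nu=-w\mu$ of $E^{*}\otimes\mathbf{C}_{-\nu}$
is therefore an extreme weight of $F$, whence $F\simeq E^{*}\otimes\mathbf{C}_{-\nu}$. Take dual bases $(\xi_{i})$ of
$E$ and $(\eta_{i})$ of $F$. The function
\[f=\sum_{i}\xi_{i}\eta_{i}\in E_{\lambda}E_{\mu}\]
is fixed by $U$ and has weight $-\nu$ under $G'$. So it generates $E_{\nu}$, provided it is not zero.

Evaluation at the base point of $G/K$ defines $K'$-fixed vectors $\varepsilon\in E^{*}$ and
$\varepsilon'\in F^{*}\simeq E$, and the value of $f$ there is $\varepsilon(\varepsilon')$. If $\varepsilon$ were
zero, all functions in $E$ would vanish on $UG'K/K\supset B^{-}K/K$, which is dense. So $\varepsilon\neq0$, and
likewise $\varepsilon'\neq0$. By the density in (c), a lowest weight vector of $E^{*}$ kills no non-zero $K'$-fixed
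vector of $E$; hence $E^{K'}=\mathbf{C}\varepsilon'$. As $K'$ is reductive, the non-zero invariant form $\varepsilon$
cannot vanish on $E^{K'}$. Thus $\varepsilon(\varepsilon')\neq0$. $\square$

\medskip
The next statement is \cite[Theorem 3.1]{R}, without the assumption of global generation made there.

\begin{thm}\label{thm complete}
For any almost spherical $L_{h}$ and $L_{k}$, the surjectivity of $M_{h,k}$ is equivalent to that of $m^{c}_{h,k}$.
\end{thm}

{\em Proof.} Let $\nu\in\Pi(Y,h+k)$. A lowest weight vector of $E_{\nu}\subset H^{0}(Y,L_{h+k})$ does not vanish at
$x_{0}$, since $B^{-}x_{0}$ is dense. So it restricts on $Z^{c}$ to a non-zero multiple of $\chi^{\nu}$. If $M_{h,k}$
is onto, it follows that $\chi^{\nu}$ is in the image of $m^{c}_{h,k}$, which is then onto by (\ref{complete}).

Conversely, assume that $m^{c}_{h,k}$ is onto. The sets $\Pi(Z^{c},h)$ and $\Pi(Z^{c},k)$ are simply saturated,
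because the weight $p\pm\alpha$ required by Definition~\ref{sat} lies on the segment from $p$ to $s_{\alpha}p$. By
(\ref{complete}) and Lemma~\ref{short}, $\nu=\lambda+w\mu$ with $\lambda\in\Pi(Y,h)$, $\mu\in\Pi(Y,k)$ and $w\nu=\nu$.
By Lemma~\ref{prod} the image of $M_{h,k}$ contains $E_{\nu}$. So $M_{h,k}$ is onto by (a). $\square$

\medskip
Theorems \ref{thm open} and \ref{thm complete} together give Theorem~\ref{main}.

\medskip
{\em Remark.} Take $Y=X$, and let $h=\lambda$ and $k=\mu$ be spherical weights. Then $\Pi(Z,\lambda)=\lambda-M^{+}$,
so the inclusion in (\ref{open}) is obvious. This set is simply saturated even if $\lambda$ is not regular, since
$\langle\lambda-\gamma,\alpha^{\vee}\rangle<0$ forces $\alpha$ to occur in $\gamma\in M^{+}$. Lemmas \ref{short} and
\ref{prod} now show that $M_{\lambda,\mu}$ is onto. This is \cite[Theorem A]{CM II} for spherical line bundles,
obtained with no case analysis. The non-spherical line bundles on exceptional varieties, which that theorem also
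covers, are not treated here.

\end{document}
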